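\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\psh}{PSH}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}

\title{Sets That Do Not Disconnect Pluri-fine Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

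\begin{abstract}
We determine the sets $E\subset\CC^n$ such that $U\setminus E$ is pluri-finely connected for every pluri-fine domain $U$. El Marzguioui and Wiegerinck proved that pluripolar sets have this property. We show that an arbitrary set $E$ has it if and only if a relative isoperimetric inequality for the Bedford--Taylor capacity remains valid when $E$ is deleted from the interface. We also obtain the optimal conditions on the size of $E$. It suffices that $E$ has $(2n-1)$-dimensional Hausdorff measure zero, and it suffices that $E$ has topological dimension at most $n-2$. A compact set of finite $(2n-1)$-dimensional measure and of topological dimension $n-1$ shows that neither condition can be relaxed.
\end{abstract}

\maketitle

{\scriptsize\noindent\textbf{Key words:} Pluri-fine topology, Connectedness, Capacity, Hausdorff measure, Topological dimension, Runge domains.\par
\noindent\textbf{Mathematics Subject Classification:} 32U15, 31C40, 32U20, 54F45.\par}

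\section{Introduction}

The pluri-fine topology of $\CC^n$ is the weakest one in which every plurisubharmonic (PSH) function on an open set is continuous. It is the setting for the theory of finely plurisubharmonic and finely holomorphic functions, cf.~\cite{EFW,Wi}. The identity principles of that theory depend on knowing which sets are connected.

We use the {\bf convention} of \cite{EW09}: the prefix $\F$ marks pluri-fine notions, and terms without a prefix are Euclidean. An $\F$-domain is a nonempty $\F$-open and $\F$-connected set. We call $E\subset\CC^n$ {\em nonseparating} if $U\setminus E$ is nonempty and $\F$-connected for every $\F$-domain $U$.

El Marzguioui and Wiegerinck \cite[Theorem 1.1]{EW09} proved that pluripolar sets are nonseparating. Their argument covers the $-\infty$ sets of $\F$-plurisubharmonic functions, which they later showed to be pluripolar as well \cite{EW10}. The removable singularity theorem of \cite[Theorem 3.7]{EFW}, see also \cite{Wi}, applied to a characteristic function, gives the same conclusion for $\F$-closed sets that are polar in $\RR^{2n}$. All these sets have Hausdorff dimension at most $2n-2$, and we know of no larger class in the literature.

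Here we find all nonseparating sets. For a ball $B$ and $A\subset B$, let $C_B(A)$ be the outer Bedford--Taylor capacity of $A$ relative to the concentric ball $2B$ of twice the radius.

\begin{theorem}\label{thA}
For an arbitrary set $E\subset\CC^n$ the following are equivalent.
\begin{itemize}
\item[(a)] $E$ is nonseparating.
\item[(b)] There is a constant $M>0$ such that for every ball $B$ and all disjoint open sets $G_0,G_1\subset B$,
\begin{equation}\label{iso}
\min\{C_B(G_0),C_B(G_1)\}\le M\, C_B\bigl(B\setminus(G_0\cup G_1\cup E)\bigr).
\end{equation}
\item[(c)] Condition {\rm(b)} holds with $M=(200\cdot4^n)^n$.
\end{itemize}
\end{theorem}

One may think of $B\setminus(G_0\cup G_1)$ as a wall between $G_0$ and $G_1$. The condition says that the part of the wall outside $E$ has at least a fixed fraction of the capacity of the smaller side. It does not refer to the pluri-fine topology, and $E$ need not be closed or measurable. We do not claim that the constant in (c) is the best one. Since capacity ignores pluripolar sets, we get at once:

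\begin{corollary}\label{coA}
The union of a nonseparating set and a pluripolar set is nonseparating.
\end{corollary}

Next we ask how small a set must be in order to be nonseparating. Write $\HH^s$ for Hausdorff measure and $\dim$ for topological dimension.

\begin{theorem}\label{thB}
Let $U\subset\CC^n$ be an $\F$-domain. If $\HH^{2n-1}(E)=0$, then $U\setminus E$ is polygonally connected, and $E$ is nonseparating. More generally, $E$ is nonseparating if almost every real line misses $E$.
\end{theorem}

By a theorem of Mazurkiewicz, sets of topological dimension at most $2n-2$ do not disconnect Euclidean domains in $\CC^n$, cf.~\cite{En}. For $\F$-domains the threshold is different.

\begin{theorem}\label{thC}
If $E\subset\CC^n$ is the union of a pluripolar set and a set of topological dimension at most $n-2$, then $E$ is nonseparating.
\end{theorem}

Both theorems are sharp. Example \ref{ex1} gives a compact subset $E$ of a real hyperplane, with $\dim E=n-1$, which disconnects an $\F$-domain. Theorem \ref{thC} belongs to several variables. For instance, it shows that the zero-dimensional set $(\RR\setminus\QQ)^{2n}$, which has full measure, is nonseparating when $n\ge2$, while for $n=1$ a totally disconnected compact set can disconnect a fine domain.

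Theorem \ref{thB} is proved in Section \ref{structure}, by joining nearby points of an $\F$-open set with two segments. Polygonal paths in planar fine domains go back to Fuglede \cite{Fu75}, and paths of two segments to Lyons \cite{Ly}. Restriction to complex lines is the method of \cite{EW09}; we use a radial estimate in place of the circular projection theorem used there. Theorem \ref{thA} is proved in Section \ref{nonsep}. The passage between fine and Euclidean separation by way of capacity is familiar for other fine topologies, cf.~\cite{AL,HKM,BB}. Theorem \ref{thC} is proved in Section \ref{dimension} from Serre's theorem on the cohomology of Runge domains. Forstneri\v c \cite{Fo} used the topology of Runge domains to study their complements, and the pattern of our argument recalls Hartshorne's connectedness theorem \cite{Ha}. In Section \ref{plane} we put the criterion for $n=1$ in terms of continua.

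\section{Preliminaries}

We write $B(a,r)$ for open balls in $\CC^n$, $\DD$ for the unit disc, $|A|$ for outer Lebesgue measure, and $\overline A^{\F}$ for the $\F$-closure of $A$. The distance to the empty set is $+\infty$.

\subsection{The pluri-fine topology}
We need the following known facts. For (i) and (ii) see \cite{BT87,EW06}, for (iii) see \cite{EW06,EW09}, and for (iv) see \cite{Fu71,Wi}.

\begin{theorem}\label{facts}
\begin{itemize}
\item[(i)] The sets $\{z\in B:\varphi(z)>t\}$, with $B$ a ball, $\varphi\in\psh(B)$ and $t\in\RR$, form a base of the pluri-fine topology.
\item[(ii)] Any union of $\F$-open sets is the union of a countable subfamily and a pluripolar set.
\item[(iii)] The $\F$-components of an $\F$-open set are $\F$-open.
\item[(iv)] Line segments, and hence polygonal paths, are $\F$-connected.
\end{itemize}
\end{theorem}

\begin{lemma}\label{nbhd}
Let $U$ be $\F$-open, $p\in U$ and $\delta>0$. There exist $R>0$ and $u\in\psh(B(p,R))$ such that
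$$u\le0,\qquad u(p)>-\delta,\qquad u\le-1\ \text{ on } B(p,R)\setminus U.$$
Moreover, $U$ is Lebesgue measurable and has density one at $p$.
\end{lemma}

\begin{proof}
Choose a basic set with $p\in\{z\in B:\varphi(z)>t\}\subset U$. The function $v=(\varphi-\varphi(p))/(\varphi(p)-t)$ vanishes at $p$ and is at most $-1$ on $B\setminus U$. By upper semicontinuity $v<\delta/2$ on some ball $B(p,R)\subset B$. Take $u=v-\delta/2$. Measurability follows from Theorem \ref{facts} (i) and (ii). The mean value inequality gives $|B(p,r)\setminus U|\le\delta|B(p,r)|$ for $r<R$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Capacity}
Let $B$ be a ball. For open $O\subset B$,
$$C_B(O)=\sup\Bigl\{\int_O(dd^cv)^n:\ v\in\psh(2B),\ -1\le v\le0\Bigr\}.$$
For arbitrary $A\subset B$, $C_B(A)$ is the infimum of $C_B(O)$ over the open sets $O$ with $A\subset O\subset B$. This set function is countably subadditive, vanishes on pluripolar sets, and is unchanged when $A$ and $B$ are translated or dilated together. Let $u_A^*$ be the upper semicontinuous regularization of
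$$u_A=\sup\{v\in\psh(2B):\ v\le0,\ v\le-1\text{ on }A\}.$$
Then $u_A^*$ is PSH, takes values in $[-1,0]$, tends to $0$ at $\partial(2B)$, equals $-1$ on the interior of $A$, and satisfies
\begin{equation}\label{capformula}
C_B(A)=\int_{2B}(dd^cu_A^*)^n.
\end{equation}
For all this see \cite{BT82} and \cite[Chapter 4]{Kl}. The next lemma collects some standard consequences.

\begin{lemma}\label{cap}
There is a constant $c=c(n)>0$ such that the following hold for every ball $B=B(x,r)$ and every $A\subset B$.
\begin{itemize}
\item[(i)] $|A|\le c\,C_B(A)\,|B|$.
\item[(ii)] $C_B(B\cap\overline A^{\F})=C_B(A)$.
\item[(iii)] If $u\in\psh(2B)$ and $u\le0$, then $C_B(B\cap\{u\le-1\})\le c\,|u(x)|$.
\item[(iv)] $C_B(B\cap\{u_A^*\le-\delta\})\le\delta^{-n}C_B(A)$ for $0<\delta<1$.
\item[(v)] If $A$ is $\F$-open and $\eps>0$, there is an open set $\omega\subset B$ with $C_B(\omega)<\eps$ such that $A\setminus\omega$ is relatively open in $B\setminus\omega$.
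\end{itemize}
\end{lemma}

\begin{proof}
For (i), use $v(z)=\|z-x\|^2/(4r^2)-1$ in the definition of $C_B$. The two sets in (ii) have the same extremal function, because PSH functions are $\F$-continuous, so \eqref{capformula} applies.

For (iii), the Chern--Levine--Nirenberg inequality \cite[III.3.11]{De} and the mean value inequality give, for PSH functions $-1\le v\le0$ on $2B$,
$$\int_B|u|\,(dd^cv)^n\le\frac{c'(n)}{|2B|}\int_{2B}|u|\le c'(n)\,|u(x)|.$$
Hence the open set $B\cap\{u<-1/2\}$ has capacity at most $2c'(n)|u(x)|$.

If $A'$ is the set on the left in (iv), then $u_A^*/\delta\le u_{A'}^*\le0$, and both functions tend to $0$ at the boundary. By the comparison principle the total Monge--Amp\`ere mass of $u_{A'}^*$ is at most that of $u_A^*/\delta$. Now use \eqref{capformula}.

For (v), write $A$ as the union of a pluripolar set $P$ and of sets $\{z\in B_j:\varphi_j(z)>t_j\}$, $j\ge1$, with $B_j\subset B$. We may assume $\varphi_j\ge t_j$. By quasi-continuity \cite[Theorem 3.5.5]{Kl} there are open sets $\omega_j\subset B_j$ such that $\varphi_j|_{B_j\setminus\omega_j}$ is continuous and $\omega_j$ has capacity less than $2^{-j-1}\eps$ relative to $B_j$, hence also relative to $2B$. Choose an open $\omega_0$ with $P\subset\omega_0\subset B$ and $C_B(\omega_0)<\eps/2$, and put $\omega=\bigcup_{j\ge0}\omega_j$.
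\end{proof}

\subsection{Dimension and Runge domains}
For dimension theory we refer to \cite{En}. On subsets of $\CC^n$ the covering and inductive dimensions agree. They are monotone under inclusion and subadditive under products, and a subset of $\RR^N$ without interior points has dimension at most $N-1$. We also use Dowker's theorem \cite[Theorem 3.2.1]{En}: if $\dim Z\le m$ and $\{V_j\}$ is a locally finite open cover of $Z$, then $Z$ has an open cover $\{O_j\}$ with $O_j\subset V_j$ such that no point lies in more than $m+1$ of the $O_j$.

Let $H_c^q$ denote de Rham cohomology with compact supports. The following is a form of Serre's theorem.

\begin{theorem}\label{serre}
Let $D\subset\CC^n$ be open and convex, $\varphi\in\psh(D)$, and $\Omega=\{z\in D:\varphi(z)<0\}$. Then $H^q_c(\Omega)=0$ for $q\le n$.
\end{theorem}

\begin{proof}
Let $L\subset\Omega$ be compact. Since $D$ is convex, the polynomial hull of $L$ equals its holomorphic hull in $D$. This equals its plurisubharmonic hull in $D$ by \cite[Theorem 4.3.4]{Ho}, and so lies in $\Omega$. Thus $\Omega$ is a pseudoconvex Runge open set. By Serre's theorem \cite[Theorem 2.7.11]{Ho}, $H^k(\Omega,\CC)=0$ for $k\ge n$. By Poincar\'e duality $H^{2n-q}(\Omega)$ is the dual space of $H_c^q(\Omega)$, cf.~\cite[\S5]{BoT}.
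\end{proof}

\section{Estimates for Subharmonic Functions}

We begin with a variant of Hall's lemma on radial projections, cf.~\cite[Chapter 12]{Du}.

\begin{lemma}\label{ray}
Let $v\le0$ be subharmonic on $\DD$, let $|a|<1/2$ and $v(a)>-\infty$. Let $m(\theta)$ be the supremum of $-v$ on the part of the ray $\{a+te^{i\theta}:t\ge0\}$ that lies in $\{|z|<1/2\}$. Then
$$\frac1{2\pi}\int_0^{2\pi}m(\theta)\,d\theta\le25\,|v(a)|.$$
\end{lemma}

\begin{proof}
The function $m$ is lower semicontinuous, hence measurable. By the Riesz decomposition,
$$-v=h+\int g(\cdot,\zeta)\,d\mu(\zeta),\qquad g(z,\zeta)=\log\Bigl|\frac{1-\bar\zeta z}{z-\zeta}\Bigr|,$$
where $h\ge0$ is harmonic, $\mu\ge0$ and $\mu(\{a\})=0$. It suffices to prove the estimate with $-v$ replaced by $h$, and by each $g(\cdot,\zeta)$ with $\zeta\ne a$.

By Harnack's inequality, a nonnegative harmonic function on $\{|z|<3/4\}$ is bounded on $\{|z|<1/2\}$ by $25$ times its value at $a$. This takes care of $h$, and of $g(\cdot,\zeta)$ for $|\zeta|\ge3/4$.

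Let $|\zeta|<3/4$ and $\theta_0=\arg(\zeta-a)$. On the ray we have $|z-\zeta|\ge|a-\zeta|\,|\sin(\theta-\theta_0)|$ and $|1-\bar\zeta z|\le2$. The mean of $-\log|\sin\theta|$ is $\log2$. So the mean of the supremum of $g(\cdot,\zeta)$ is at most
$$\log\frac4{|a-\zeta|}=g(a,\zeta)+\log\frac4{|1-\bar\zeta a|}\le g(a,\zeta)+\log\frac{32}5\le g(a,\zeta)+2.$$
Finally,
$$\Bigl|\frac{a-\zeta}{1-\bar\zeta a}\Bigr|\le\frac{|a|+|\zeta|}{1+|a||\zeta|}\le\frac{10}{11},$$
so $g(a,\zeta)\ge1/11$ and $g(a,\zeta)+2\le23\,g(a,\zeta)$.
\end{proof}

From now on $\delta_n=(200\cdot4^n)^{-1}$.

\begin{lemma}\label{wedge}
Let $B\subset\CC^n$ be a ball, $u\in\psh(2B)$ and $u\le0$. Let $a,b\in B$ satisfy $u(a)>-\delta_n$ and $u(b)>-\delta_n$. Then $u>-1/2$ on the path $[a,w]\cup[w,b]$ for all $w$ in a measurable subset of $B$ of measure at least $|B|/2$.
\end{lemma}

\begin{proof}
For a unit vector $\xi$ put $m(\xi)=\sup\{-u(a+t\xi):t\ge0,\ a+t\xi\in B\}$. This function is lower semicontinuous. A complex line through $a$ meets $B$ and $2B$ in concentric discs whose radii have ratio at most $1/2$. By Lemma \ref{ray}, the mean of $m(e^{i\theta}\xi)$ over $\theta$ is at most $25\delta_n$ for every $\xi$. If $\sigma$ is the normalized measure on the unit sphere, it follows that $\int m\,d\sigma\le25\delta_n$, and so $\sigma(\{m\ge1/2\})\le50\delta_n$.

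Now $B\subset B(a,2r)$, where $r$ is the radius of $B$. The cone with vertex $a$ and directions in $\{m\ge1/2\}$ therefore meets $B$ in a set of measure at most $50\delta_n4^n|B|=|B|/4$. For $w\in B$ outside this cone, $u>-1/2$ on $[a,w]$. The same holds for $b$.
\end{proof}

\section{Structure of $\F$-Open Sets}\label{structure}

\begin{prop}\label{local}
Let $U\subset\CC^n$ be $\F$-open and $p\in U$. There is an $\F$-open set $V$, with $p\in V\subset U$, such that for any $a,b\in V$ the path $[a,w]\cup[w,b]$ lies in $U$ for all $w$ in a set of positive Lebesgue measure.
\end{prop}

\begin{proof}
Take $R$ and $u$ from Lemma \ref{nbhd} with $\delta=\delta_n$. Put $B=B(p,R/2)$ and $V=B\cap\{u>-\delta_n\}$, and apply Lemma \ref{wedge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Call a point $a\notin E$ {\em free} if almost every ray from $a$ misses $E$. If $\HH^{2n-1}(E)=0$, then every $a\notin E$ is free, since radial projection from $a$ onto the unit sphere is locally Lipschitz off $a$. If almost every real line misses $E$, that is, $(a+\RR\xi)\cap E=\emptyset$ for almost every pair $(a,\xi)$, then almost every point is free by Fubini's theorem. In both cases the free points have full measure. By Lemma \ref{nbhd} they are $\F$-dense.

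For $p\in U$ let $V_p$ be given by Proposition \ref{local}. If $a,b\in V_p$ are free, then $[a,w]\cup[w,b]$ misses $E$ for almost every $w$. Hence some such path lies in $U\setminus E$. So all free points of $V_p$ belong to a single polygonal component $X(p)$ of $U\setminus E$. If $q\in V_p$, then $V_p\cap V_q$ contains a free point, and therefore $X(q)=X(p)$. Thus $X(p)$ is $\F$-locally constant. As $U$ is $\F$-connected, one polygonal component $X$ contains all free points of $U$.

The set $X$ is $\F$-connected and $\F$-dense in $U$, and $X\subset U\setminus E$. It follows that $U\setminus E$ is nonempty and $\F$-connected. If $\HH^{2n-1}(E)=0$, then $X=U\setminus E$.
\end{proof}

\section{Nonseparating Sets}\label{nonsep}

We shall show that every set which fails to be nonseparating contains a set of the following special form.

\begin{definition}\label{barrier}
Let $B$ be a ball, $\varphi\in\psh(B)$, and let $G_0,G_1$ be disjoint open subsets of $B$. Suppose that a polygonal path $\gamma$ in $\{z\in B:\varphi(z)>0\}$ joins a point of $G_0$ to a point of $G_1$. Then we call
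$$Z=\{z\in B:\varphi(z)\ge0\}\setminus(G_0\cup G_1)$$
a {\em barrier}. It is relatively closed in $B$.
\end{definition}

The next result includes Theorem \ref{thA}.

\begin{theorem}\label{thD}
Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{thA} are equivalent to each other and to
\begin{itemize}
\item[(d)] $E$ contains no barrier.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(d). A nonseparating set contains no $\F$-domain. By Theorem \ref{facts} (iii) it contains no nonempty $\F$-open set. Suppose that $Z\subset E$ is a barrier, and let $U$ be the $\F$-component of $\{\varphi>0\}$ that contains $\gamma$. Then $U$ is an $\F$-domain and $U\setminus E\subset G_0\cup G_1$. The $\F$-open sets $U\cap G_0$ and $U\cap G_1$ are nonempty, so neither lies in $E$. Hence $U\setminus E$ is disconnected, contrary to (a).

(d)$\Rightarrow$(c). Let $O\subset B$ be an open set containing $B\setminus(G_0\cup G_1\cup E)$, and put $u=u_O^*$. Suppose that both $G_0$ and $G_1$ contain a point where $u>-\delta_n$. By Lemma \ref{wedge} these two points are joined by a polygonal path in $B\cap\{u>-1/2\}$. So $\varphi=u+1/2$ defines a barrier. Since $u=-1$ on $O$, this barrier misses $O$ and therefore lies in $E$, contrary to (d).

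Hence $u\le-\delta_n$ on one of the sets $G_i$. By Lemma \ref{cap} (iv), $C_B(G_i)\le\delta_n^{-n}C_B(O)$. Taking the infimum over $O$ gives (c).

(c)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(a). Let $c$ be the constant of Lemma \ref{cap}, and fix $\delta>0$ with
\begin{equation}\label{delta}
(M+1)c^2\delta<1/4.
\end{equation}

We first show that $E$ has no $\F$-interior point. If $p$ were one, Lemma \ref{nbhd} and Lemma \ref{cap} (iii) would give a ball $B$ about $p$ with $C_B(B\setminus E)\le c\delta$. Let $G_0,G_1$ be opposite open half-balls of $B$. Then Lemma \ref{cap} (i) and \eqref{iso} give $1/(2c)\le Mc\delta$, which contradicts \eqref{delta}.

Let $U$ be an $\F$-domain. We now know that $U\setminus E$ is nonempty. Suppose that it is not $\F$-connected. Then there are nonempty $\F$-open sets $A_0,A_1\subset U$ that cover $U\setminus E$ and satisfy $A_0\cap A_1\subset E$. As $E$ has no $\F$-interior point, $A_0$ and $A_1$ are disjoint. After enlarging $A_0$ we may assume that
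\begin{equation}\label{A0}
A_0=U\setminus\overline{A_1}^{\F}.
\end{equation}
Since $U$ is $\F$-connected, $A_0$ is not relatively $\F$-closed in $U$. So there is a point $p\in U$ in the $\F$-closure of both $A_0$ and $A_1$.

We claim that for every ball $B$
\begin{equation}\label{isoF}
\min\{C_B(A_0\cap B),C_B(A_1\cap B)\}\le M\,C_B(B\setminus U).
\end{equation}
Let $\eps>0$. By Lemma \ref{cap} (v) there is an open $\omega\subset B$ with $C_B(\omega)<\eps$ such that the disjoint sets $X_i=(A_i\cap B)\setminus\omega$ are relatively open in $B\setminus\omega$. The sets
$$G_i=\{z\in B:\dist(z,X_i)<\dist(z,X_{1-i})\},\qquad i=0,1,$$
are open and disjoint, and $X_i\subset G_i$. Consequently
$$A_i\cap B\subset G_i\cup\omega,\qquad B\setminus(G_0\cup G_1\cup E)\subset\omega\cup(B\setminus U).$$
By \eqref{iso}, the left side of \eqref{isoF} is at most $\eps+M(\eps+C_B(B\setminus U))$. Letting $\eps\to0$ proves the claim.

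Take $R$ and $u$ from Lemma \ref{nbhd} for $U$, $p$ and $\delta$. Put
$$V=B(p,R/2)\cap\{u>-\delta\},\qquad \theta(x,r)=\frac{|A_0\cap B(x,r)|}{|B(x,r)|}.$$
The function $\theta$ is continuous on $\CC^n\times(0,\infty)$. Let $x\in V$, $0<r\le R/4$ and $B=B(x,r)$. By Lemma \ref{cap} (iii), $C_B(B\setminus U)\le c\delta$. So \eqref{isoF} gives $C_B(A_i\cap B)\le Mc\delta$ for $i=0$ or $i=1$. If $i=0$, then $\theta(x,r)\le Mc^2\delta$ by Lemma \ref{cap} (i). If $i=1$, we note that by \eqref{A0}
$$B\setminus A_0\subset(B\setminus U)\cup\bigl(B\cap\overline{A_1\cap B}^{\F}\bigr),$$
and Lemma \ref{cap} (i) and (ii) give $1-\theta(x,r)\le(M+1)c^2\delta$. In view of \eqref{delta},
\begin{equation}\label{gap}
\theta(x,r)\notin[1/4,3/4]\qquad\text{for }x\in V,\ 0<r\le R/4.
\end{equation}

Since $V$ is an $\F$-neighborhood of $p$, there are points $x_0\in A_0\cap V$ and $x_1\in A_1\cap V$ arbitrarily close to $p$. By Lemma \ref{nbhd}, $\theta(x_0,r)\to1$ and $\theta(x_1,r)\to0$ as $r\to0$. By \eqref{gap} and continuity in $r$,
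$$\theta(x_0,R/4)>3/4,\qquad\theta(x_1,R/4)<1/4.$$
This contradicts the continuity of $\theta(\cdot,R/4)$ at $p$.
\end{proof}

\section{Application to Topological Dimension}\label{dimension}

Let $B$ be a ball, $\varphi\in\psh(B)$ and $K=\{z\in B:\varphi(z)\ge0\}$. For smooth forms $\alpha,\beta$ on $B$ we write $\alpha\sim\beta$ if $\alpha=\beta$ in a neighborhood of $K$. For open $D\subset B$, let $\mathcal D^k(D)$ be the space of smooth real $k$-forms with compact support in $D$, extended by zero to $B$.

\begin{lemma}\label{solve}
Let $D\subset B$ be open and convex, and let $1\le k\le n-1$. If $\eta\in\mathcal D^k(D)$ and $d\eta\sim0$, then $\eta\sim d\beta$ for some $\beta\in\mathcal D^{k-1}(D)$.
\end{lemma}

\begin{proof}
The closed form $d\eta$ has degree $k+1\le n$ and compact support in $D\setminus K=D\cap\{\varphi<0\}$. By Theorem \ref{serre}, $d\eta=d\xi$ with $\xi\in\mathcal D^k(D\setminus K)$. Since $D$ is convex and $k<2n$, we have $H_c^k(D)=0$. Hence $\eta-\xi=d\beta$ with $\beta\in\mathcal D^{k-1}(D)$. Finally, $\xi\sim0$.
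\end{proof}

\begin{prop}\label{dimbarrier}
Every barrier in $\CC^n$ has topological dimension at least $n-1$.
\end{prop}

\begin{proof}
We keep the notation of Definition \ref{barrier}, and let $a\in G_0$ and $b\in G_1$ be the endpoints of $\gamma$. The set $Z$ meets $\gamma$, so we may assume $n\ge2$. Suppose that $\dim Z\le n-2$. We shall construct a function which is locally constant near $K$ and takes different values at $a$ and $b$. The construction follows the usual \v Cech--de Rham scheme, cf.~\cite[\S8]{BoT}.

Cover $Z$ by a sequence of balls $B_j$ that is locally finite in $B$, with each $B_j$ relatively compact in $B\setminus\{a,b\}$. By Dowker's theorem $Z$ is the union of relatively open sets $O_j\subset Z\cap B_j$, any $n$ of which, with distinct indices, have empty intersection. The open sets
$$W_j=\{z\in B_j:\dist(z,O_j)<\dist(z,Z\setminus O_j)\}$$
contain the $O_j$ and have the same intersection property. Indeed, if $z$ lies in $W_{j_1},\dots,W_{j_n}$, then any $y\in Z$ with $\|y-z\|$ close enough to $\dist(z,Z)$ lies in $O_{j_1},\dots,O_{j_n}$.

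Choose $\chi_j\in\mathcal D^0(W_j)$ such that $\sum_j\chi_j=1$ on an open neighborhood $N\subset B$ of $Z$. Note that $a,b\notin N$. The set $K\setminus N$ is closed in $B$ and is covered by $G_0$ and $G_1$. So the two sets $(K\setminus N)\cap G_i$ are disjoint and closed in $B$. Choose $g\in C^\infty(B)$ with $g=i$ near $(K\setminus N)\cap G_i$, for $i=0,1$. Then $g(a)=0$ and $g(b)=1$, and
\begin{equation}\label{either}
\text{near each point of $K$, either $dg\equiv0$ or $\textstyle\sum_j\chi_j\equiv1$.}
\end{equation}

For $I=(i_1,\dots,i_k)$, $k\ge1$, put $B_I=B_{i_1}\cap\dots\cap B_{i_k}$ and $jI=(j,i_1,\dots,i_k)$. Define
$$\alpha_I=(k-1)!\sum_{l=1}^k(-1)^{l-1}\chi_{i_l}\,d\chi_{i_1}\wedge\dots\wedge\widehat{d\chi_{i_l}}\wedge\dots\wedge d\chi_{i_k}\wedge dg,$$
where the hat marks an omitted factor. The form $\alpha_I\in\mathcal D^k(B_I)$ is alternating in $I$ and is supported in $W_{i_1}\cap\dots\cap W_{i_k}$. Hence $\alpha_I=0$ for $k\ge n$. We have
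$$d\alpha_I=k!\,d\chi_{i_1}\wedge\dots\wedge d\chi_{i_k}\wedge dg.$$
The sum $\sum_j\alpha_{jI}$ equals the same form wherever $\sum_j\chi_j\equiv1$, because $\sum_jd\chi_j=0$ there. So \eqref{either} gives
\begin{equation}\label{cech}
dg\sim\sum_j\alpha_j,\qquad d\alpha_I\sim\sum_j\alpha_{jI}.
\end{equation}

By descending induction on the length $k$ of $I$ we construct forms $\beta_I\in\mathcal D^{k-1}(B_I)$, alternating in $I$, such that
\begin{equation}\label{descend}
\alpha_I\sim d\beta_I+\sum_j\beta_{jI}.
\end{equation}
The sum is finite, since only finitely many $B_j$ meet $B_{i_1}$. For $k\ge n$ take $\beta_I=0$. Let $1\le k\le n-1$, and suppose that the forms have been found for all greater lengths. Put $\eta_I=\alpha_I-\sum_j\beta_{jI}\in\mathcal D^k(B_I)$. By \eqref{cech} and the induction hypothesis,
$$d\eta_I\sim\sum_j(\alpha_{jI}-d\beta_{jI})\sim\sum_{j,l}\beta_{ljI}=0,$$
where the last sum vanishes by alternation. Since $B_I$ is convex, Lemma \ref{solve} gives $\beta_I\in\mathcal D^{k-1}(B_I)$ with $\eta_I\sim d\beta_I$. We make this choice for increasing $I$, with $\beta_I=0$ if $B_I=\emptyset$, and extend by alternation. This proves \eqref{descend}.

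Now $f=g-\sum_j\beta_j$ is a smooth function on $B$, the sum being locally finite. By \eqref{cech} and \eqref{descend},
$$df\sim\sum_j(\alpha_j-d\beta_j)\sim\sum_{j,l}\beta_{lj}=0.$$
So $f$ is constant on the path $\gamma\subset K$. But no $B_j$ contains $a$ or $b$, whence $f(a)=0$ and $f(b)=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
By Proposition \ref{dimbarrier}, a set of dimension at most $n-2$ contains no barrier. By Theorem \ref{thD} it is nonseparating. Now apply Corollary \ref{coA}.
\end{proof}

\begin{corollary}\label{coB}
Every nonempty $\F$-open subset of $\CC^n$ has topological dimension at least $n$.
\end{corollary}

\begin{proof}
It suffices to consider an $\F$-domain $U$. If $\dim U\le n-1$, then two distinct points of $U$ are separated in $U$ by a set of dimension at most $n-2$. This contradicts Theorem \ref{thC}.
\end{proof}

\begin{example}\label{ex1}
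For every $n\ge1$ there is a compact set $E\subset\CC^n$, with $\HH^{2n-1}(E)<\infty$ and $\dim E=n-1$, which disconnects an $\F$-domain.

Choose points $q_j\in\DD\setminus\{0\}$ that are dense in $\DD$, with the real ones dense in $(-1,1)$. Choose summable $c_j>0$ so small that the subharmonic function $\psi(z)=\sum_jc_j\log|z-q_j|$ satisfies $\psi(0)>-1$. The compact set $Q=\{z\in\overline\DD:\psi(z)\ge-1\}$ contains none of the $q_j$. Hence $\dim Q\le1$ and $\dim(Q\cap\RR)=0$. Put
$$E=(Q\cap\RR)\times Q^{n-1}.$$
This is a compact subset of the hyperplane $H=\{\operatorname{Im}z_1=0\}$, and $\dim E\le n-1$. Let $U$ be the $\F$-component of $0$ in the $\F$-open set
$$\{z\in\DD^n:\psi(z_1)>-1,\dots,\psi(z_n)>-1\}.$$
Then $U\setminus E=U\setminus H$. Since $U$ has density one at $0$, it meets both sides of $H$. So $U\setminus E$ is disconnected, and Theorem \ref{thC} forces $\dim E=n-1$. As $U\subset Q^n$, we also see that the bound in Corollary \ref{coB} is attained.
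\end{example}

\begin{remark}
Theorem \ref{thB} is optimal among all Hausdorff measures. Let $h$ be a gauge function. If $\liminf_{t\to0}h(t)/t^{2n-1}>0$, then every $\HH^h$-null set is $\HH^{2n-1}$-null, hence nonseparating. If the lower limit is zero, then the set of Example \ref{ex1} is $\HH^h$-null.
\end{remark}

\section{Application to the Plane}\label{plane}

For $n=1$ the walls in Theorem \ref{thA} can be replaced by continua, that is, compact connected sets. Let $\capa$ denote outer logarithmic capacity. We recall that it does not increase under orthogonal projection onto a line, and that a segment of length $d$ has capacity $d/4$, cf.~\cite[Chapter 5]{Ra}. A bounded set and its fine closure have the same capacity, since they have the same extremal Green function.

\begin{theorem}\label{thE}
If $E\subset\CC$ is nonseparating, then
$$\capa(\Gamma\setminus E)\ge\tfrac14\diam\Gamma\qquad\text{for every continuum }\Gamma.$$
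Conversely, if this holds with some constant $\kappa>0$ in place of $\frac14$, then $E$ is nonseparating.
\end{theorem}

\begin{proof}
Let $E$ be nonseparating and $d=\diam\Gamma>0$. After a rigid motion, $0,d\in\Gamma$, and $\Gamma$ lies in the closure of the strip $\Sigma=\{0<\operatorname{Re}z<d\}$. The points of $\Sigma$ far above $\Gamma$ and those far below it lie in different components of $\Sigma\setminus\Gamma$. Let $Y$ be the $\F$-closure of $\Gamma\setminus E$.

Suppose that a vertical line in $\Sigma$ misses $Y$, and let $U$ be the $\F$-component of $\Sigma\setminus Y$ that contains this line. Then $U\setminus E\subset\Sigma\setminus\Gamma$. Moreover, $U$ meets two components of $\Sigma\setminus\Gamma$ in nonempty $\F$-open sets, neither of which lies in $E$. So $U\setminus E$ is disconnected, a contradiction. Hence the projection of $Y$ onto $\RR$ contains $(0,d)$, and $\capa(\Gamma\setminus E)=\capa Y\ge d/4$.

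Conversely, suppose that $E$ is not nonseparating. By Theorem \ref{thD} it contains a barrier. In the notation of Definition \ref{barrier}, the relatively closed set $B\setminus(G_0\cup G_1)$ separates the endpoints of $\gamma$ in the disc $B$. Since $B$ is unicoherent, some component $S$ of this set separates them as well, cf.~\cite[\S57]{Ku}. The set $S$ is not a single point, and it meets $\gamma$ at a point $q$.

For small $r$, the component $\Gamma_r$ of $q$ in $S\cap\{|z-q|\le r\}$ is a continuum that reaches the circle $|z-q|=r$. So $\diam\Gamma_r\ge r$. On the other hand, $\Gamma_r\setminus E$ lies in $\{\varphi<0\}$, and this set is thin at $q$ because $\varphi(q)>0$. Wiener's criterion \cite[Theorem 5.4.1]{Ra} gives $\capa(\Gamma_r\setminus E)=o(r)$ as $r\to0$. So the inequality fails for every $\kappa>0$.
\end{proof}

\begin{example}
Nonseparating sets of full measure exist in the plane too. Let $T\subset\RR$ be the union of the images of the middle-thirds Cantor set under all maps $x\mapsto sx+t$ with $s,t\in\QQ$, $s>0$. Then $T$ has length zero, so $E=\{x+iy:x,y\notin T\}$ has full measure. A nondegenerate continuum $\Gamma$ projects onto an interval $J$ of length at least $\frac12\diam\Gamma$ in one of the two axes. The projection of $\Gamma\setminus E$ contains $J\cap T$, and hence a similar copy of the Cantor set of diameter at least $\frac14\diam\Gamma$. The Cantor set has positive capacity, so $E$ is nonseparating by Theorem \ref{thE}.
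\end{example}

\end{document}
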